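\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\overline{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Hc}{\mathsf{H}^\circ}
\newcommand{\Hb}{\mathsf{H}^\bullet}
\newcommand{\F}{\mathcal{F}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cs}{\varsigma}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\newcommand{\sub}{\par\medskip\noindent\refstepcounter{subsection}%
{\large\bf\thesubsection}\quad}
\newcommand{\subsub}{\par\medskip\noindent\refstepcounter{subsubsection}%
{\bf\thesubsubsection}\quad}

\title{Special cubic Hodge integrals at large framing}
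\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deduce the Gopakumar--Mari\~no--Vafa formula from the ELSV formula
and Mumford's formula for the Chern character of the Hodge bundle.
Once the expected dependence on the framing $a$ is removed, the
generating series of special cubic Hodge integrals has coefficients
polynomial in $a$. Stirling's series and a degree count show that these
polynomials are bounded as $a\to\infty$, hence constant. Stable maps,
virtual classes and localization are not used.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\sub
Let $\psi_1,\dots,\psi_n$ be the cotangent line classes on the moduli
space $\M_{g,n}$ of stable pointed curves. Let $\mathbb{E}$ be the Hodge
bundle, and write
$$
\La(\epsilon)=\sum_{i=0}^g \epsilon^i\lambda_i\,,\qquad
\lambda_i=c_i(\mathbb{E})\,.
$$
In the notation of Okounkov and Pandharipande \cite{OP}, the connected
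$n$--point series of Hodge integrals is, for $n\geq1$,
$$
\Hc(z_1,\dots,z_n;\epsilon_1,\dots,\epsilon_s;u)=
z_1\cdots z_n\sum_{g\geq0}u^{2g-2}
\int_{\M_{g,n}}\frac{\La(\epsilon_1)\cdots\La(\epsilon_s)}
{\prod_i(1-z_i\psi_i)}\,.
$$
The integrals over $\M_{0,1}$ and $\M_{0,2}$ stand for $z_1^{-2}$ and
$(z_1+z_2)^{-1}$. The disconnected series $\Hb$ is the sum, over all set
partitions of $\{1,\dots,n\}$, of the product of the series $\Hc$ of the
blocks.

\sub
A partition $\mu$ has size $|\mu|$ and length $\ell(\mu)$, and we set
$\zz(\mu)=|\Aut\mu|\prod\mu_i$. Let $\chi^\lambda_\mu$ be the irreducible
characters of the symmetric group, and let
$$
f_2(\lambda)=\sum_{(i,j)\in\lambda}(j-i)
$$
be the eigenvalue of the sum of all transpositions in the
representation $\lambda$. Ekedahl, Lando, Shapiro and Vainshtein
\cite{ELSV} expressed Hurwitz numbers by integrals with a single factor
$\La$. In terms of characters, their formula reads
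\begin{equation}\label{ELSV}
u^{|\mu|+\ell(\mu)}\left(\prod\frac{\mu_i^{\mu_i}}{\mu_i!}\right)
\Hb(\mu;-1;u)=
\sum_{|\lambda|=|\mu|}\frac{\dim\lambda}{|\lambda|!}\,
e^{uf_2(\lambda)}\,\chi^\lambda_\mu\,,
\end{equation}
see \cite[Section 2.1]{P1}.

\sub
The Gopakumar--Mari\~no--Vafa (GMV) formula evaluates the \emph{special
cubic} integrals, those with three factors $\La(\epsilon_i)$ and
$\sum\epsilon_i^{-1}=0$. It was conjectured in \cite{MV} by comparing
Chern--Simons/string duality \cite{GoV} with the calculations of
\cite{KL}. Let $\cs(u)=e^{u/2}-e^{-u/2}$. For $q=e^u$, the
$q$--dimension is given by a product over hook lengths,
$$
\frac{\dim_q\lambda}{|\lambda|!}=
\prod_{\square\in\lambda}\frac1{\cs(h(\square)u)}\,.
$$

\begin{Theorem}[GMV formula]\label{main}
For every partition $\mu$ and every number $a$,
\begin{multline}\label{GMV}
(au)^{\ell(\mu)}\left(\prod\binom{(a+1)\mu_i}{\mu_i}\right)
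\Hb\left(\mu;-1,-\frac1a,\frac1{a+1};\sqrt{a(a+1)}\,u\right)\\
=\sum_{|\lambda|=|\mu|}\frac{\dim_q\lambda}{|\lambda|!}\,
e^{(a+\frac12)uf_2(\lambda)}\,\chi^\lambda_\mu\,.
\end{multline}
\end{Theorem}

The parameter $a$ is called the framing. Both sides are Laurent series
in $u$ with coefficients polynomial in $a$, so the values $a=0,-1$ are
allowed. The result is Theorem 1 of \cite{OP}. The statement displayed
there has an additional factor $1/|\Aut\mu|$ on the right. With labelled
markings this factor must be omitted, as the leading term for
$\mu=(1,1)$ shows, and it is absent from the operator form of the
identity proven in \cite{OP}.

\sub
The two original proofs of Theorem \ref{main} use virtual localization.
Okounkov and Pandharipande \cite{OP} localize on the space of stable
maps to $\mathbf{P}^1$. To solve the resulting equations, they use the
ELSV formula, its operator extension \cite{P1}, and the $\lambda_g$
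formula and rank computation of \cite{FP2}. Liu, Liu and Zhou \cite{LLZ1}
localize on the space of relative stable maps to find the dependence on
$a$. The shortest earlier proof known to us is the later variant of their
argument \cite{LLZ2}, explained in \cite[Sections 4.2 and 5]{L}. It does
not assume the ELSV formula. It does require the relative virtual class,
its localization formula, the evaluation of rubber integrals by double
Hurwitz numbers, and the one-point $\lambda_g$ integrals of \cite{FP1}.
Special cubic integrals can also be reached from the Witten--Kontsevich
theorem, through topological recursion \cite{E} or the KP hierarchy
\cite{A}.

\sub
The proof below has two geometric inputs: the ELSV formula
\eqref{ELSV}, whose original proof involves no virtual classes, and
Mumford's formula for $\ch(\mathbb{E})$ \cite{M}. Formula \eqref{ELSV} is
a limit of \eqref{GMV} as $a\to\infty$, and Mumford's formula governs the
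corrections in $1/a$. The point is that the corrections need not be
computed. A bound on their order of growth suffices. The one-point
$\lambda_g$ integrals are obtained along the way.

Several ingredients are borrowed. The division of the problem into the
dependence on $a$ and the value at $a=0$ is that of Liu, Liu and Zhou.
The operators of Section \ref{sop} and their interpolation from integer
arguments come from \cite{P1}, see also \cite{DKOSS}. We need much less
than the operator formula of \cite{P1}, and prove what we need. Lemma
\ref{lmum} is a calculation of a kind familiar from Givental's formalism
\cite{Gi}. The agreement between the Bernoulli numbers of Mumford and of
Stirling has been exploited often, for example in \cite{CG,E,A}. The ELSV
formula was used in a similar spirit to prove Witten's conjecture
\cite{KaL} and the $\lambda_g$ conjecture \cite{GJV}. To our knowledge,
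the degree bound of Proposition \ref{pdeg} and its use to determine the
dependence on $a$ are new.

\section{Proof of the GMV formula}

\subsection{Strategy}

Let $\Q[p]=\Q[p_1,p_2,\dots]$ be the ring of symmetric functions, with
$\deg p_m=m$. Define two operators, diagonal in the basis of Schur
functions $s_\lambda=\sum_\mu\chi^\lambda_\mu\,p_\mu/\zz(\mu)$, by
$$
H\,s_\lambda=|\lambda|\,s_\lambda\,,\qquad
\F\,s_\lambda=f_2(\lambda)\,s_\lambda\,.
$$
Multiply the left side of \eqref{GMV} by $p_\mu/\zz(\mu)$, sum over
$\mu$, and call the result $Z(a)$. Theorem \ref{main} is equivalent to
\begin{equation}\label{goal}
Z(a)=e^{au\F}\sum_\lambda\frac{\dim_q\lambda}{|\lambda|!}\,
e^{uf_2(\lambda)/2}\,s_\lambda\,.
\end{equation}
We will show that the coefficient of each monomial $u^jp_\mu$ in
$e^{-au\F}Z(a)$ is
\begin{enumerate}
\item[(i)] a polynomial in $a$,
\item[(ii)] bounded as $a\to\infty$.
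\end{enumerate}
Hence $Z(a)=e^{au\F}Z(0)$. The case $a=-1$ of this equation will then
determine $Z(0)$.

\subsection{Polynomiality}

By the exponential formula,
\begin{multline}\label{logZ}
\log Z(a)=\sum_{g\geq0,\ n\geq1}\frac{\big(a(a+1)u^2\big)^{g-1}}{n!}
\sum_{m_1,\dots,m_n\geq1}\
\prod_{i=1}^n\left(au\binom{(a+1)m_i}{m_i}p_{m_i}\right)\\
\times\int_{\M_{g,n}}
\frac{\La(-1)\,\La(-\frac1a)\,\La(\frac1{a+1})}{\prod_i(1-m_i\psi_i)}\,.
\end{multline}
Mumford \cite{M} showed that $\ch_{2k}(\mathbb{E})=0$ for $k>0$.
Therefore,
\begin{equation}\label{Lach}
\La(\epsilon)=\exp\sum_{k\geq1}(2k-2)!\,\epsilon^{2k-1}
\ch_{2k-1}(\mathbb{E})\,,
\end{equation}
and in particular $\La(1)\La(-1)=1$. Let
$$
c(u)=\frac1u+\sum_{g\geq1}(-1)^gu^{2g-1}
\int_{\M_{g,1}}\lambda_g\psi_1^{2g-2}\,.
$$

\begin{Lemma}\label{lpoly}
The coefficient of each $p_\mu$ in $Z(a)$ lies in $\Q[a]((u))$, and
$$
Z(0)=\exp\sum_{m\geq1}c(mu)\,\frac{p_m}m\,,\qquad
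Z(-1)=\exp\sum_{m\geq1}(-1)^{m-1}c(mu)\,\frac{p_m}m\,.
$$
\end{Lemma}

\begin{proof}
Since $\binom{(a+1)m}{m}=(a+1)\binom{(a+1)m-1}{m-1}$, the summand of
\eqref{logZ} equals
$$
\frac{u^{2g-2+n}\big(a(a+1)\big)^{n-1}}{n!}
\prod_{i=1}^n\binom{(a+1)m_i-1}{m_i-1}p_{m_i}
\int_{\M_{g,n}}
\frac{\La(-1)\cdot a^g\La(-\frac1a)\cdot(a+1)^g\La(\frac1{a+1})}
{\prod_i(1-m_i\psi_i)}\,,
$$
which is polynomial in $a$. At $a=0$ and at $a=-1$, only the terms with
$n=1$ survive, and the numerator of the integrand is $(-1)^g\lambda_g$.
The binomial coefficient is $1$ at $a=0$ and $(-1)^{m_1-1}$ at $a=-1$.
\end{proof}

Property (i) follows.

\subsection{A deformation of the ELSV series}

\subsub
We replace the two factors $\La$ which depend on $a$ by a class
depending on free parameters $\sigma_1,\sigma_2,\dots$. Let
$$
\Omega=\La(-1)\,\exp\sum_{k\geq1}\sigma_k\,\frac{(2k)!}{B_{2k}}\,
\ch_{2k-1}(\mathbb{E})\,,
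$$
where $B_{2k}$ are the Bernoulli numbers. The potential of $\Omega$,
with genus parameter $\beta$ and with the unpointed terms included, is
$$
\Phi=\sum_{2g-2+n>0}\frac{\beta^{2g-2}}{n!}\int_{\M_{g,n}}\Omega\,
\prod_{i=1}^n\Big(\sum_{l\geq0}T_l\,\psi_i^l\Big)\,.
$$
We allow two kinds of insertions, $\psi^l$ for $l\geq0$ and
$(1-m\psi)^{-1}$ for $m\geq1$, by substituting
\begin{equation}\label{xm}
T_l=t_l+\sum_{m\geq1}m^lx_m\,,\qquad
x_m=\beta^{m+1}\,\frac{m^m}{m!}\,
\exp\Big(\sum_{k\geq1}\sigma_k\,m^{1-2k}\Big)\,p_m\,.
\end{equation}
The exponential in $x_m$ anticipates Stirling's series. Adding unstable
terms, we define
\begin{equation}\label{defG}
G=\Phi+\frac1{\beta^2}\left(\sum_m\frac{x_m}{m^2}
+\frac12\sum_{m,m'}\frac{x_mx_{m'}}{m+m'}
+\sum_{l,m}\frac{(-1)^l\,t_l\,x_m}{m^{l+1}}\right).
\end{equation}
Subscripts on $\Phi$ will denote derivatives in the $T_l$, and
subscripts on $G$ derivatives in the $t_l$. We have
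\begin{align}
G_l&=\Phi_l+\frac{(-1)^l}{\beta^2}\,y_l\,,\qquad\text{where}\quad
y_l=\sum_m\frac{x_m}{m^{l+1}}\,,\label{Gt}\\
\frac{\pa G}{\pa x_m}&=\sum_lm^l\,\Phi_l+\frac1{\beta^2}
\left(\frac1{m^2}+\sum_{m'}\frac{x_{m'}}{m+m'}
+\sum_l\frac{(-1)^l\,t_l}{m^{l+1}}\right).\label{Gx}
\end{align}

\subsub
We view $G$ as an element of $\Q((\beta))[[p,t,\sigma]]$. It vanishes at
$p=t=\sigma=0$, because $\int_{\M_g}\La(-1)=0$ for dimension reasons.
So the series
$$
K=e^{-p_1}\,e^{-\beta\F}\,e^G
$$
is well defined. Multiplying \eqref{ELSV} by $p_\mu/\zz(\mu)$, summing,
and using
$e^{p_1}=\sum_\lambda\frac{\dim\lambda}{|\lambda|!}s_\lambda$, we find
$e^G|_{t=\sigma=0}=e^{\beta\F}e^{p_1}$. The ELSV formula thus says
\begin{equation}\label{K1}
K\big|_{t=\sigma=0}=1\,.
\end{equation}

Assign the weights
$$
\wt t_l=l\,,\qquad\wt\sigma_k=2k\,.
$$
Property (ii) will come from the following bound, proven in Section
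\ref{sproof}.

\begin{Proposition}\label{pdeg}
The coefficient in $K$ of a monomial of weight $N$ in the variables
$t,\sigma$ lies in $\beta^N\,\Q[\beta^{-1},p]$.
\end{Proposition}

\subsection{Derivatives in $\sigma$}

Mumford's Grothendieck--Riemann--Roch formula for
$\ch_{2k-1}(\mathbb{E})$ gives the differential equation
\begin{equation}\label{Mum}
\frac{\pa\Phi}{\pa\sigma_k}=\Phi_{2k}-\sum_lT_l\,\Phi_{l+2k-1}
+\frac{\beta^2}2\sum_{i+j=2k-2}(-1)^i\,(\Phi_{ij}+\Phi_i\Phi_j)\,,
\end{equation}
where the derivative on the left is taken at fixed $T$. This is
\cite[Proposition 2]{FP1} with target a point, see also \cite{F}. By
\eqref{Lach}, the variables of \cite{FP1} are $\hbar=\beta^2$ and
$s_{2k-1}=(2k)!\,\sigma_k/B_{2k}-(2k-2)!$. The shift is legitimate since
each integral is a polynomial in the $s_{2k-1}$.

The series $G$ satisfies the same equation in the variables $t$.

\begin{Lemma}\label{lmum}
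At fixed $p$ and $t$, we have $\pa e^G/\pa\sigma_k=D_k\,e^G$, where
$$
D_k=\frac{\pa}{\pa t_{2k}}-\sum_lt_l\,\frac{\pa}{\pa t_{l+2k-1}}
+\frac{\beta^2}2\sum_{i+j=2k-2}(-1)^i\frac{\pa^2}{\pa t_i\,\pa t_j}\,.
$$
\end{Lemma}

\begin{proof}
We must show that \eqref{Mum} remains true when $\Phi,T$ are replaced by
$G,t$. By \eqref{Gt}, the replacement increases the right side by
\begin{multline}\label{incr}
\sum_l(T_l-t_l)\,\Phi_{l+2k-1}+\sum_{i+j=2k-2}\Phi_i\,y_j\\
+\frac1{\beta^2}\left(y_{2k}+\frac12\sum_{i+j=2k-2}(-1)^iy_iy_j
+\sum_l(-1)^l\,t_l\,y_{l+2k-1}\right).
\end{multline}
By \eqref{xm}, it increases the left side by
$\sum_mm^{1-2k}x_m\,\pa G/\pa x_m$. Insert \eqref{Gx}. In
$$
\sum_l\Phi_l\sum_mm^{l+1-2k}x_m\,,
$$
the terms with $l\geq2k-1$ give the first sum of \eqref{incr}, and the
terms with $l\leq2k-2$ give the second. The three terms in parentheses
in \eqref{Gx} give, in order, the three in \eqref{incr}. For the middle
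one, symmetrize in $m,m'$ and use
\[
\frac{m^{1-2k}+(m')^{1-2k}}{m+m'}=
\sum_{i+j=2k-2}\frac{(-1)^i}{m^{i+1}(m')^{j+1}}\,.\qedhere
\]
\end{proof}

\subsection{Derivatives in $t$}\label{sop}

\subsub
Throughout Section \ref{sop}, we set $\sigma=0$. The insertion $\psi^l$
is the coefficient of $m^l$ in the insertion $(1-m\psi)^{-1}$. We use
this to express $\pa/\pa t_l$ by an operator in the variables $p$.

Let $R\subset\Q(m)$ be the ring of rational functions without poles at
the positive integers. Call a sequence $X(1),X(2),\dots$ in
$\Q((\beta))[[p,t]]$ \emph{rational} if it is the sequence of values of
an element of $R((\beta))[[p,t]]$. That element is then unique. Let
$[m^l]\,X(m)$ be the series obtained by expanding each of its
coefficients at $m=0$ and extracting the coefficient of $m^l$.
Multiplication by a fixed series and the operator $e^{-\beta\F}$ both
preserve rationality and commute with $[m^l]$, since each coefficient of
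the output is a finite linear combination of coefficients of the input.

The sequence \eqref{Gx} is rational: the coefficients of its first sum
are polynomials in $m$, as the $\psi$ classes are nilpotent. The first
and third terms in parentheses involve only negative powers of $m$.
Comparing with \eqref{Gt}, we see
$$
G_l=[m^l]\,\frac{\pa G}{\pa x_m}\,,\qquad l\geq0\,.
$$
Multiply by $e^G$ and apply $e^{-p_1}e^{-\beta\F}$. The result is
\begin{equation}\label{Kt}
\frac{\pa K}{\pa t_l}=[m^l]\,A(m)\,K\,,\qquad
A(m)=e^{-p_1}e^{-\beta\F}\,\frac{\pa}{\pa x_m}\,e^{\beta\F}e^{p_1}\,.
\end{equation}

\subsub
To compute the operator $A(m)$, identify $\Q[p]$ with the charge zero
part of the infinite wedge space, $s_\lambda$ corresponding to the basis
vector $v_\lambda$. The normally ordered matrix units $E_{ij}$ define
the standard operators
$$
\cE_k(w)=\sum_{i\in\Z+\frac12}e^{w(i-\frac k2)}E_{i-k,i}
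+\frac{\delta_{k,0}}{\cs(w)}\,,\qquad k\in\Z\,.
$$
The operator $\cE_k(w)$ lowers degree by $k$, and its matrix entries lie
in $w^{-1}\Q[[w]]$. We use the following basic identities, for which see
\cite[Section 2.0]{P1}:
$$
m\frac{\pa}{\pa p_m}=\cE_m(0)\,,\qquad
\F=\sum_i\frac{i^2}2\,E_{ii}\,,\qquad
[\cE_k(w),p_1]=\cs(w)\,\cE_{k-1}(w)\,.
$$

\begin{Lemma}\label{lA}
For every polynomial $P\in\Q[p]$, the sequence $A(m)P$ is rational, and
$$
[m^l]\,A(m)P\in\beta^l\,\Q[\beta^{-1},p]\,.
$$
\end{Lemma}

\begin{proof}
Let $w=\beta m$. By \eqref{xm},
$\pa/\pa x_m=m!\,w^{-m-1}\cE_m(0)$. Since
$\frac12(i^2-(i-m)^2)=m(i-\frac m2)$, we have
$e^{-\beta\F}\cE_m(0)\,e^{\beta\F}=\cE_m(w)$. Expanding the conjugation
by $e^{p_1}$ in iterated commutators yields
\begin{equation}\label{Am}
A(m)=\frac{m!}{w^{m+1}}\sum_{n\geq0}\frac{\cs(w)^n}{n!}\,\cE_{m-n}(w)
=\frac1w\left(\frac{\cs(w)}w\right)^{m}
\sum_{k\in\Z}r_k(m)\,\cs(w)^k\,\cE_{-k}(w)\,,
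\end{equation}
where
$$
r_k(m)=\begin{cases}
\big((m+1)(m+2)\cdots(m+k)\big)^{-1},&k\geq0\,,\\
m(m-1)\cdots(m+k+1)\,,&k<0\,.
\end{cases}
$$
Indeed, for a positive integer $m$, the value $r_k(m)$ is $m!/(m+k)!$ if
$k\geq-m$ and zero otherwise. Each $r_k$ lies in $R$ and is regular at
$m=0$, and $(\cs(w)/w)^m\in\Q[m][[w]]$.

Apply \eqref{Am} to $P$. The term with index $k$ vanishes if
$k<-\deg P$, and is always $O(w^{k-2})$. So only finitely many $k$
contribute to each power of $w$, and
$$
A(m)P=\sum_{j\geq-\deg P-2}(\beta m)^j\,P_j(m)\,,
$$
where $P_j\in R[p]$ has coefficients regular at $m=0$. Only the terms
with $j\leq l$ contribute to the coefficient of $m^l$.
\end{proof}

\subsection{Proof of Proposition \ref{pdeg}}\label{sproof}

Consider first the monomials free of $\sigma$, and use induction on the
number of factors $t_l$. The base case is \eqref{K1}. If the coefficient
of a monomial $M$ in $K$ lies in $\beta^N\Q[\beta^{-1},p]$, then, by
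\eqref{Kt} and Lemma \ref{lA}, the coefficient of $t_lM$ lies in
$\beta^{N+l}\Q[\beta^{-1},p]$.

Next, use induction on the number of factors $\sigma_k$. The operator
$D_k$ does not involve $p$, so Lemma \ref{lmum} gives
$$
\frac{\pa K}{\pa\sigma_k}=D_k\,K\,.
$$
Extract the coefficient of a monomial $M$ of weight $N$. The left side
gives a positive multiple of the coefficient of $\sigma_kM$ in $K$. The
right side involves finitely many coefficients of $K$, at monomials with
the same $\sigma$ factors as $M$. For the three terms of $D_k$, these
monomials have weights
$$
N+2k\,,\qquad N+2k-1\,,\qquad N+2k-2\,,
$$
and the third term carries the factor $\beta^2$. The total therefore
lies in $\beta^{N+2k}\Q[\beta^{-1},p]$. \qed

\subsection{Large framing}

\subsub
Set $t=0$. In $G$, the genus $g$ coefficient of $p_\mu$ carries the
nonnegative power $\beta^{2g-2+|\mu|+\ell(\mu)}$, so $G$, $e^G$ and $K$
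lie in $\Q[[\beta,p,\sigma]]$. We now substitute
\begin{equation}\label{spec}
\beta=au\,\sqrt{1+\frac1a}\,,\qquad
\sigma_k=\frac{B_{2k}}{2k(2k-1)}
\left(\frac1{(a+1)^{2k-1}}-\frac1{a^{2k-1}}\right),
\end{equation}
both expanded in powers of $1/a$. The leading terms in $\sigma_k$
cancel:
\begin{equation}\label{decay}
\sigma_k\in a^{-2k}\,\Q[[a^{-1}]]\,.
\end{equation}
Since there are finitely many monomials in $\sigma$ of each weight,
\eqref{spec} defines a ring homomorphism from $\Q[[\beta,p,\sigma]]$ to
$\Q((a^{-1}))[[u,p]]$.

By Proposition \ref{pdeg}, a monomial in $\sigma$ of weight $N$ occurs
in $K$ only with powers $\beta^j$ for $j\leq N$. By \eqref{decay}, no
positive power of $a$ survives the substitution:
\begin{equation}\label{Kbd}
K\in\Q[[a^{-1}]][[u,p]]\,.
\end{equation}

\subsub
It remains to compare $e^G$ with $Z(a)$. Under \eqref{spec}, we have
$\beta^2=a(a+1)u^2$ and, by \eqref{Lach},
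$$
\Omega=\La(-1)\,\La\Big(-\frac1a\Big)\,\La\Big(\frac1{a+1}\Big)\,.
$$
Fix $m\geq1$, and apply Stirling's series
$$
\log\Gamma(x+1)\sim\Big(x+\frac12\Big)\log x-x+\frac12\log2\pi
+\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}\,x^{1-2k}
$$
at $x=(a+1)m$ and $x=am$ as $a\to+\infty$. Subtracting and
exponentiating, we find
\begin{equation}\label{stir}
a\binom{(a+1)m}{m}=\gamma^m\,\big(a(a+1)\big)^{\frac{m+1}2}\,
\frac{m^m}{m!}\,\exp\sum_{k\geq1}\sigma_k\,m^{1-2k}\,,
\end{equation}
where
$$
\gamma=\exp\left(\Big(a+\frac12\Big)\log\Big(1+\frac1a\Big)-1\right)
\in\Q[[a^{-1}]]\,.
$$
The left side of \eqref{stir} is a polynomial in $a$, hence equal to its
own asymptotic expansion. So \eqref{stir} is an identity in
$\Q((a^{-1}))$. In terms of \eqref{xm}, it says
$$
au\binom{(a+1)m}{m}\,p_m=\Big(\frac\gamma u\Big)^m\,x_m\,.
$$
Hence the terms of \eqref{logZ}, the unstable ones included, are exactly
the terms of $(\gamma/u)^HG$ with at least one marking. In other words,
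\begin{equation}\label{ZG}
Z(a)=C^{-1}\Big(\frac\gamma u\Big)^He^G\,,\qquad
C=e^G\big|_{p=0}=K\big|_{p=0}\,.
\end{equation}

\begin{Proposition}\label{pfr}
We have $Z(a)=e^{au\F}Z(0)$.
\end{Proposition}

\begin{proof}
The operators $H$ and $\F$ commute, so \eqref{ZG} gives
$$
e^{-au\F}Z(a)=C^{-1}\Big(\frac\gamma u\Big)^H
e^{(\beta-au)\F}\,e^{p_1}K\,.
$$
No factor on the right contains a positive power of $a$. For $K$, this
is \eqref{Kbd}. The series $\gamma$ and $(\beta-au)/u$ lie in
$\Q[[a^{-1}]]$. Finally, $C$ lies in $\Q[[a^{-1}]][[u]]$ by \eqref{Kbd}.
It is a unit there, because unpointed stable curves have $g\geq2$ and
so $C=1+O(u^2)$.

This proves property (ii). By Lemma \ref{lpoly}, the coefficient of each
$u^jp_\mu$ on the left lies in $\Q[a]\cap\Q[[a^{-1}]]=\Q$, so it equals
its value at $a=0$.
\end{proof}

\subsection{The initial value}

\subsub
By Proposition \ref{pfr}, $Z(0)=e^{u\F}Z(-1)$. We compare the
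coefficients of $s_{(2)}$ using Lemma \ref{lpoly}. Since
$p_1^2=s_{(2)}+s_{(1,1)}$, $p_2=s_{(2)}-s_{(1,1)}$ and $f_2((2))=1$,
$$
c(u)^2+c(2u)=e^u\big(c(u)^2-c(2u)\big)\,.
$$
Equivalently,
$$
\cs(2u)\,c(2u)=\big(\cs(u)\,c(u)\big)^2\,.
$$
By the definition of $c$, we can write
$\log(\cs(u)c(u))=\sum_{j\geq2}\rho_ju^j$. The last equation says
$2^j\rho_j=2\rho_j$. Hence all $\rho_j$ vanish, and $c(u)=1/\cs(u)$.

\subsub
The power sums of the variables $q^{-1/2},q^{-3/2},\dots$ are
$1/(q^{m/2}-q^{-m/2})=1/\cs(mu)$. By Lemma \ref{lpoly} and the Cauchy
identity,
$$
Z(0)=\exp\sum_{m\geq1}\frac{p_m}{m\,\cs(mu)}
=\sum_\lambda s_\lambda(q^{-1/2},q^{-3/2},\dots)\,s_\lambda\,,
$$
where the coefficients are rational functions of $q^{1/2}=e^{u/2}$,
expanded at $u=0$. The hook formula for the principal specialization
\cite[Example I.3.2, with Examples I.1.2 and I.1.3]{Ma} is
$$
s_\lambda(q^{-1/2},q^{-3/2},\dots)=
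q^{f_2(\lambda)/2}\prod_{\square\in\lambda}
\frac1{q^{h(\square)/2}-q^{-h(\square)/2}}
=e^{uf_2(\lambda)/2}\,\frac{\dim_q\lambda}{|\lambda|!}\,.
$$
Together with Proposition \ref{pfr}, this gives \eqref{goal} and
completes the proof of Theorem \ref{main}. \qed

\end{document}
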